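# Stochastic Resonance of Ensemble Neurons with Shared Noises: Optimal Transmission of Transient Spike Trains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze $N$ uncoupled Hodgkin-Huxley (HH) neurons that receive a transient spike train and white noises of intensity $D$, a fraction $\rho$ of which is shared. Simulations have shown that an ensemble transmits sub-threshold trains much better than one neuron when $\rho=0$, whereas it gains nothing when $\rho=1$. We prove that the gain survives for every $\rho<1$. At fixed $D$, the decoding error converges to that of an ideal observer of the common input. For $0<\rho<1$ this limit is positive, but tuning the noise as $D\propto1/\ln N$ makes the error fall as a power $N^{-\chi}$. We find $\chi$ exactly for a summing neuron. For the best decoder, with weak inputs and a shared noise that starts after the ensemble has settled, matching bounds give $\chi\simeq(1-\rho)\delta^2/4\rho b^2$ at $D\simeq b^2/[4(1-\rho)\ln N]$. Here $\delta$ is the smallest $L^2$ distance between input currents and $b$ is the least norm of a current that fires the neuron. First firing times suffice to reach this exponent.

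## I. INTRODUCTION

Noise can help a nonlinear system to transmit a weak signal, an effect known as stochastic resonance (SR) [1]. In neurons it is strengthened by pooling. Knight [2] recognized that noise lets a population follow its stimulus faithfully. Collins, Chow and Imhoff [3] showed that SR improves with the size of a summing network, and Pei, Wilkens and Moss [4] found sharper spike timing in noisy HH ensembles.

Hasegawa [5] turned to transient spike trains. His wavelet analysis of up to 500 simulated HH neurons showed that the fidelity for sub-threshold trains grows with $N$, and that weak noise does little harm to supra-threshold trains. He observed that completely correlated noise removes the gain, concluded that independent noises are needed, and left an analytical theory open. Later work gave a moment approximation for such ensembles [6] and a numerical and binomial analysis of pulse detection by a coincidence detector [7].

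Partly shared noise is less well understood. Simulations show that positive correlations weaken array SR [8,9]. Correlations can also make the information in a population saturate [10,11]. These works do not determine how much of the common input an HH ensemble preserves, or the least error reachable with $N$ neurons when the noise is tuned.

We address these questions for the full HH equations, with no moment closure or linear-response assumption. Fidelity is measured by the probability of misidentifying the input train. After a correct identification the train can be regenerated exactly, so that the normalized cross-correlation of Ref. [5] equals one.

Several of our tools are borrowed. Action barriers come from Freidlin-Wentzell theory [12], which has been applied to spontaneous firing [13]. Least-energy stimuli were computed in Ref. [14]. Conditioning on a common Gaussian factor before taking large deviations is familiar from credit risk [15]. The main new step is a pathwise comparison which, combined with Gaussian isoperimetry [16], inverts the pooled output stably as the noise vanishes.

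Section II describes the model and the barrier analysis. Section IIIA treats a single pulse and pairs of trains, and Sec. IIIB treats arbitrary finite sets of trains. Conclusions and limitations are given in Sec. IV.

## II. CALCULATION METHODS

### A. Ensemble Neuron Model

In the units of Ref. [5], neuron $i$ obeys, for $0\le t\le T$,

$$dV_i=[-I_i^{\rm ion}+I(t)]\,dt+\sigma\,dB_i+\varepsilon\,dB_0,\qquad \sigma^2=2(1-\rho)D,\quad \varepsilon^2=2\rho D, \tag{1}$$

$$I^{\rm ion}=120\,m^3h\,(V-50)+36\,n^4(V+77)+0.3\,(V+54.5).$$

Each gate $z=m,h,n$ satisfies $\dot z=\alpha_z(V)(1-z)-\beta_z(V)z$ with the standard rates [17]. These are positive and real analytic. Their logarithmic derivatives are bounded, because each is a multiple of $e^y$, $1/(1+e^{-y})$ or $y/(1-e^{-y})$ with $y$ affine in $V$. All neurons start at the rest state, which is linearly stable [18].

The $B_i$ are independent Brownian motions, except that the shared one, $B_0$, stays at zero until a time $t_c\ge0$. Thus $t_c=0$ describes a permanent shared noise, and $t_c>0$ a shared noise that arrives with the stimulus. We assume $0\le\rho<1$. The model of Ref. [5] is the case $\rho=0$.

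A train with $M\ge0$ pulses at distinct times $t_m\in(t_c,T)$ produces the current

$$I=gJ,\qquad J(t)=80\sum_{m=1}^M\frac{t-t_m}{\tau_s}\,e^{-(t-t_m)/\tau_s}\,\Theta(t-t_m),\qquad\tau_s=2. \tag{2}$$

One of $Q\ge2$ distinct trains $I_j=gJ_j$ is sent, each with probability $1/Q$. With $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ referring to $L^2[0,T]$, put

$$\delta=\min_{j\ne k}\|I_j-I_k\|,\qquad L=\max_j\|I_j\|.$$

White noise makes $V_i$ cross zero infinitely often in each spike. We therefore take the output of neuron $i$ to be the set of times at which $V_i\ge0$. Its first element $\tau_i$ is the first firing time, and the pooled output is $\nu(t)=\#\{i:V_i(t)\ge0\}$. Let $P_N(D)$ be the least error probability of any decoder that sees all $N$ outputs.

Write $\bar u(t)=\int_0^tu\,ds$. The *common input* is $x=\bar I+\varepsilon B_0$. An ideal observer sees $x$ and maximizes the score $\int I_j\,dx-\|I_j\|^2/2$. Call its error $P_{\rm id}(D)$. The private noises do not depend on $j$, so for $\rho>0$

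$$P_N\ge P_{\rm id},\qquad Q^{-1}\Phi(-\delta/2\varepsilon)\le P_{\rm id}\le Q\,\Phi(-\delta/2\varepsilon), \tag{3}$$

where $\Phi$ is the normal distribution function. For $\rho=0$, $P_{\rm id}=0$.

For a sequence $D=D_N$, define

$$r_N^2=2\sigma^2\ln N=4(1-\rho)D\ln N,\qquad\kappa=(1-\rho)/\rho .$$

Then $e^{-R^2/2\sigma^2}=N^{-R^2/r_N^2}$ and $e^{-R^2/2\varepsilon^2}=N^{-\kappa R^2/r_N^2}$. Below, $C$ and $c$ are positive constants independent of $N$.

### B. Barrier Analysis

Let $X$ be the space of continuous paths on $[0,T]$ starting at zero, with the supremum norm. For $x\in X$, let $V[x]$ solve $V(t)=V_{\rm rest}-\int_0^tI^{\rm ion}ds+x(t)$. Neuron $i$ then has the potential $V[x+\sigma B_i]$.

**Lemma 1.** *There is a constant $C_0$ with the following property. Let $R\ge1$, $\lambda=C_0R$, $|x|,|x'|\le R$ on $[0,t]$, and $Y=x-x'$.*

*(a) $|V[x](t)-V[x'](t)|\le e^{\lambda T}\sup_{[0,t]}|Y|$.*

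*(b) $V[x](t)-V[x'](t)\ge Y(t)/2$, provided that*

$$Y(t)>0\quad\text{and}\quad|Y(s)|\le2Y(t)e^{-\lambda(t-s)}\ \text{ for all } s\le t. \tag{4}$$

*Proof.* The gates stay in $[0,1]$, so $I^{\rm ion}$ is affine in $V$ with bounded coefficients. Hence solutions exist globally and $|V|\le CR$.

Put $\Delta=V[x]-V[x']$, and let $e$ be the difference between the two values of one gate. Let $\alpha^*$ be the larger of the two opening rates and $\beta^*$ the larger of the two closing rates. Bounded logarithmic derivatives imply that the opening rates differ by at most $C\alpha^*|\Delta|$, and similarly for closing. Subtracting the gate equations gives

$$\dot e=-(\alpha^*+\beta^*)e+O\big((\alpha^*+\beta^*)|\Delta|\big),$$

so $|e(s)|\le C\sup_{[0,s]}|\Delta|$. For a suitable $C_0$ we obtain

$$|\Delta(s)-Y(s)|\le\frac\lambda5\int_0^s\sup_{[0,s']}|\Delta|\,ds'. \tag{5}$$

Gronwall's inequality gives (a). For (b), put $A=\max_{s\le t}e^{\lambda(t-s)}|\Delta(s)|$. The right side of (5) is at most $Ae^{-\lambda(t-s)}/5$. Thus $A\le2Y(t)+A/5$, and $|\Delta(t)-Y(t)|\le A/5\le Y(t)/2$. ∎

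Condition (4) holds if $Y$ vanishes until $t-w$ and then increases, with $w\le(\ln2)/\lambda$. So a short positive current ending at $t$ strictly raises $V(t)$, however small its height.

For a closed interval $W\subset[0,T]$, possibly a single positive time, define the *barrier*

$$d_W(x)=\inf\{\|v\|:\ \max_WV[x+\bar v]\ge0\}.$$

For a current $u$ we write $d_W(u)$ instead of $d_W(\bar u)$. Put

$$b_t=d_{[0,t]}(0),\qquad a=\min_jd_{[0,T]}(I_j).$$

All the trains are sub-threshold exactly when $a>0$.

**Lemma 2.** *The barrier is finite, attained and continuous on $X$. It is unchanged if $\ge0$ is replaced by $>0$, and $|d_W(x+\bar f)-d_W(x)|\le\|f\|$. Moreover $b_t=d_{\{t\}}(0)$, and $b_t$ is nonincreasing with a limit $b>0$ as $t\to\infty$.*

*Proof.* Any smooth voltage path from rest is produced by some current: solve for the gates and read off the current. Integrated currents are dense in $X$, so $d_W$ is finite.

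Weak convergence of $v$ in $L^2$ implies uniform convergence of $\bar v$. This gives attainment and lower semicontinuity. An arbitrarily small short current makes the inequality strict. The strict condition is open, which gives upper semicontinuity. The bound by $\|f\|$ is the triangle inequality.

Delaying a current applied at rest delays the response, so $b_t=d_{\{t\}}(0)$. Finally, near rest a quadratic Lyapunov function grows at a rate at most $Cu^2$ under a current $u$. Leaving a fixed neighborhood of rest therefore requires $\|u\|\ge c$. ∎

*Large deviations.* We use Schilder's theorem [12] in the following form. Let $x_N\to x$ in $X$ and $\sigma\to0$, and put ${\rm dist}(x,A)=\inf\{\|v\|:x+\bar v\in A\}$. Then $2\sigma^2\ln\Pr(x_N+\sigma B\in A)$ has upper limit at most $-{\rm dist}(x,A)^2$ for closed $A$. Its lower limit is at least $-{\rm dist}(x,A)^2$ for open $A$. By Lemma 2,

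$$p_W(x_N):=\Pr\big(\max_WV[x_N+\sigma B]\ge0\big)=\exp\Big[-\frac{d_W(x)^2+o(1)}{2\sigma^2}\Big]. \tag{6}$$

Given the common input, counts of neurons are binomial. A binomial count $Z$ with mean $\bar Z$ satisfies

$$\Pr(|Z-\bar Z|\ge s\bar Z)\le2e^{-s^2\bar Z/3}\quad(0<s\le1),\qquad\Pr(Z\ge K)\le(e\bar Z/K)^K. \tag{7}$$

Two consequences will be used repeatedly.

*Silence.* If $\limsup r_N<a$, then $x\to\bar I_j$ in probability and $Np_{[0,T]}(x)\to0$. With probability tending to one no neuron fires, so $P_N\to1-1/Q$.

*Regular inputs.* Let $r_N\to r\in(0,\infty)$ and fix $R$. Apply Schilder's theorem to $\varepsilon B_0$. Outside an event of probability at most $N^{-\kappa R^2/r^2+o(1)}$, the common input is within a deterministic distance $o(1)$ of the compact set

$$\{\bar I_j+\bar f:\ \|f\|\le R,\ f=0\text{ on }[0,t_c]\}.$$

We call such inputs *$R$-regular*. Every sequence of them has a subsequence converging in this set. Bounds derived from Schilder's theorem therefore hold uniformly over them.

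*Stability of the pooled output.* Write $p_t=p_{\{t\}}$ and ${\rm logit}\,p=\ln[p/(1-p)]$.

**Lemma 3.** *Let $R\ge1$ and $\|x\|_\infty,\|x'\|_\infty\le R$. Suppose that $Y=x-x'$ satisfies (4) at time $t$ with $\lambda=3C_0R$. Put $\zeta=2e^{-R^2/2\sigma^2t}$ and $p_*=\min\{p_t(x'),1-p_t(x')\}$. If $\zeta\le p_*/2$, then*

$${\rm logit}\,p_t(x)-{\rm logit}\,p_t(x')\ge\frac{Y(t)e^{-\lambda T}}{4\sigma\sqrt T}-\frac{3\zeta}{p_*}. \tag{8}$$

*Proof.* Let $A$ be the set of paths $\omega$ with $V[x'+\omega](t)\ge0$ and $|\omega|\le R$ on $[0,t]$. The reflection principle gives $\Pr(\sigma B\in A)\ge p_t(x')-\zeta$.

Put $\eta=Y(t)e^{-\lambda T}/(2\sqrt T)$. For $\omega\in A$ and $\|v\|\le\eta$, Lemma 1(a) and then (b) give

$$V[x+\omega+\bar v](t)\ge V[x+\omega](t)-Y(t)/2\ge V[x'+\omega](t)\ge0 .$$

Borell's isoperimetric inequality [16] states that enlarging $A$ by all $\bar v$ with $\|v\|\le\eta$ raises $\Phi^{-1}(\Pr(\sigma B\in A))$ by at least $\eta/\sigma$. Hence

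$$\Phi^{-1}(p_t(x))\ge\Phi^{-1}(p_t(x')-\zeta)+\eta/\sigma .$$

The derivative of ${\rm logit}\,\Phi$ exceeds $1/2$ everywhere. Removing $\zeta$ from $p_t(x')$ lowers its logit by at most $3\zeta/p_*$. This proves (8). ∎

## III. CALCULATED RESULTS

### A. Input Pulses with $M=1$, and Pairs of Trains

Here $Q=2$. The basic example is one pulse, $I_1$, against no input, $I_0=0$. We first show that barriers distinguish trains of any strength.

**Lemma 4.** *For any $g>0$ and any two distinct sub-threshold trains, some $W$ has $d_W(I_0)\ne d_W(I_1)$. If $I_0=0$, then $d_{[0,t]}(I_1)<b_t$ for $t$ just after the first pulse.*

*Proof.* Let $t_0$ be the earliest pulse time that belongs to only one train, say $I_1$. Then $\bar I_1-\bar I_0$ vanishes until $t_0$ and increases just afterwards. For $t>t_0$, let $v\ne0$ attain $d_{\{t\}}(I_0)$. Its norm is at most $b_{t_0}+L$, uniformly in $t$.

For $t$ close to $t_0$, Lemma 1(b) gives $V[\bar I_1+\bar v](t)>0$. A slightly smaller multiple of $v$ also works, so $d_{\{t\}}(I_1)<d_{\{t\}}(I_0)$. The last claim follows from $d_{[0,t]}\le d_{\{t\}}$ and $b_t=d_{\{t\}}(0)$. ∎

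*Independent noises*

**Theorem 1.** *Let $\rho=0$, $a=d_{[0,T]}(I_1)<d_{[0,T]}(I_0)$ and $r_N\to r\in(0,\infty)$. If $r<a$, then $P_N\to1/2$. If $r>a$, then*

$$P_N=\exp\big(-N^{1-a^2/r^2+o(1)}\big). \tag{9}$$

*Proof.* The first claim is silence. Let $p^{(j)}=p_{[0,T]}(\bar I_j)$. By (6), $Np^{(1)}=N^{1-a^2/r^2+o(1)}$ and $p^{(0)}/p^{(1)}\to0$. Report $I_1$ if at least $Np^{(1)}/2$ neurons fire. By (7), both errors are at most $2e^{-cNp^{(1)}}$.

Conversely, a decoder must give some answer when no neuron fires, so $P_N\ge\frac12(1-p^{(1)})^N$. The noise can cancel the input at finite cost, so $1-p^{(1)}\ge e^{-C/\sigma^2}$. Hence $-\ln(1-p^{(1)})\le Cp^{(1)}/\sigma^2$, and $1/\sigma^2=O(\ln N)$. ∎

For one pulse, the barrier hypothesis holds at every $g$ if $T$ is just after the pulse. It holds for any fixed $T$ if $g$ is near or above threshold, since $a$ vanishes at threshold.

Thus the population effect of Ref. [5] sets in sharply at $\ln N\sim a^2/4D$. For a supra-threshold pulse $a=0$, and the error is $\exp(-N^{1+o(1)})$ at the same noise levels.

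*Shared noises and the summing neuron*

A summing neuron counts the neurons that reach $V=0$ in $W$, and reports $I_1$ if the count is at least $K$. Put $a_j=d_W(I_j)$ and

$$\mu(s)=\inf\{\|f\|:d_W(I_1+f)>s\}\ \ge\ s-a_1 .$$

**Theorem 2.** *Let $0<\rho<1$, $t_c=0$ and $0<a_1<a_0$. The error of the summing neuron, minimized over $K$ and $D$, is $N^{-\chi_\Sigma+o(1)}$, where*

$$\chi_\Sigma=\kappa\sup_{a_1<s<a_0}\left[\frac{\min\{a_0-s,\mu(s)\}}{s}\right]^2\ \ge\ \kappa\left(\frac{a_0-a_1}{a_0+a_1}\right)^2. \tag{10}$$

*Proof.* For attainability, fix $a_1<s<r<a_0$ and $R<\min\{a_0-r,\mu(s)\}$. Take $r_N=r$ and $K=\lceil\ln N\rceil$, and consider $R$-regular inputs.

Under $I_0$ their limiting barriers exceed $r$, so the mean count is at most $N^{-c}$. Under $I_1$ these barriers are at most $s$, so the mean count is at least $N^c$. By (7), both conditional errors vanish faster than any power of $N$. The total error is at most $N^{-\kappa R^2/r^2+o(1)}$. Now let $r\downarrow s$ and optimize. The choice $s=(a_0+a_1)/2$ gives the inequality in (10).

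For the converse, take any $D_N$ and $1\le K_N\le N$, and pass to a subsequence with $r_N\to r$. If $r=\infty$, (3) gives an error at least $N^{-o(1)}$. Otherwise $\sigma\to0$, and we may assume that $2\sigma^2\ln(N/K_N)\to s^2$ with $0\le s\le r$.

By (6), $Np_W/K_N\to\infty$ uniformly near any path whose barrier is below $s$. It tends to zero uniformly near any path whose barrier is above $s$. The summing neuron accordingly reports $I_1$ or $I_0$ there, with probability tending to one.

If $s<a_1$, it therefore misses $I_1$ with probability tending to one. Let $s\ge a_1$. By Schilder's lower bound, a given neighborhood of $\bar I_j+\bar f$ has probability at least $N^{-\kappa\|f\|^2/r^2-o(1)}$. A miss is produced by some $f$ with norm arbitrarily close to $\mu(s)$. A false alarm is produced by a multiple of a minimizer for $a_0$, with norm arbitrarily close to $\max\{a_0-s,0\}$.

Since $r\ge s$, the exponent is at most $\chi_\Sigma$. The endpoint $s=a_1$ is covered because $\mu$ is nondecreasing. ∎

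Together with Lemma 4, this shows that any two sub-threshold trains are separated with polynomially small error, however close $\rho$ is to one.

### B. Input Pulses with Arbitrary $M$

*Transmission without loss*

We now allow any $Q$, any numbers of pulses and any $g>0$, below or above threshold.

**Theorem 3.** *Decoders that use only the pooled output $\nu(t)$ achieve the following.*

*(a) For every fixed $D>0$ and $t_c\ge0$, $P_N(D)\to P_{\rm id}(D)$.*

*(b) Let $t_c>0$ and $r_N\to r<\infty$, with $r>r_0:=b_{t_c}+L+\delta/2$. If $\rho>0$, then*

$$P_N=[1+o(1)]\,P_{\rm id}=N^{-\kappa\delta^2/4r^2+o(1)}. \tag{11}$$

*If $\rho=0$, then $P_N\le\exp(-N^c)$ for large $N$.*

*Proof of (a).* For fixed $x$ and $\sigma$, there is a constant $C_1$ such that

$$\min\{p_t(x),1-p_t(x)\}\ge e^{-C_1/t}\qquad(0<t\le T). \tag{12}$$

To see this for small $t$, consider the line from zero to $|V_{\rm rest}|+\|x\|_\infty+2$ over $[0,t]$. The path $\sigma B$ stays within distance one of it with probability at least $e^{-C/t}$, and then $V(t)\ge1-Ct>0$. Also $1-p_t\to1$ as $t\to0$. For $t$ away from zero, $\Pr(V(t)>0)$ and $\Pr(V(t)<0)$ are positive by the full support of Wiener measure. They are lower semicontinuous in $t$, and hence bounded below.

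Let $x\ne x'$, and take $R$ large and $\lambda=3C_0R$. Choose a rational $t$ at which $e^{-\lambda t}|Y(t)|$ is at least half its maximum over $[0,T]$. After exchanging $x$ and $x'$ if necessary, (4) holds, and $Y(t)\ge\frac12e^{-\lambda T}\|Y\|_\infty$.

The first term in (8) is then at least $ce^{-CR}$. By (12), the second is at most $6\exp[-(R^2/2\sigma^2-C_1)/T]$. For large $R$ the first dominates, so $p_t(x)\ne p_t(x')$.

The Borel map $x\mapsto(p_t(x))_{t\in\mathbb Q\cap(0,T]}$ is therefore injective. By the Lusin-Souslin theorem its inverse is Borel, so the ideal decision is a Borel function of this sequence. With arbitrarily small extra error, it can be replaced by a randomized rule that depends continuously on finitely many coordinates. Apply that rule to $\nu(t)/N$, which converges almost surely to $p_t(x)$. Together with (3), this proves (a).

*Proof of (b).* Choose $R_1>\delta/2$ with $b_{t_c}+L+R_1<r$. By (3), the common input is $R_1$-regular except with probability $o(P_{\rm id})$.

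Consider a limit of such inputs and a time $t\ge t_c$. Obtaining $V(t)>0$ costs a norm at most $b_{t_c}+L+R_1$. Obtaining $V(t)<0$ costs at most $L+R_1$, since the input can be cancelled. Both strict inequalities persist for nearby times and paths. Schilder's lower bound and compactness give, for some fixed $c>0$,

$$N^{c-1}\le p_t(x)\le1-N^{c-1}\qquad(t_c\le t\le T). \tag{13}$$

Let $\mathcal G_N$ consist of the paths that vanish on $[0,t_c]$ and satisfy (13), $\|x\|_\infty\le R$ and $|x(t)-x(s)|\le R|t-s|^{1/3}$. The Hölder norm of Brownian motion has a Gaussian tail [16]. We can therefore fix $R$ so large that $\Pr(x\notin\mathcal G_N)=o(P_{\rm id})$ and $\zeta\le N^{-2}$ in Lemma 3.

Take a grid of $O(N)$ points in $[t_c,T]$ with spacing at most $1/N$. For $x\in\mathcal G_N$, apply (7) to $\nu(t)$ and to $N-\nu(t)$. Except with probability at most $\exp(-N^{c/4})$, every grid point satisfies

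$$|{\rm logit}\,[\nu(t)/N]-{\rm logit}\,p_t(x)|\le N^{-c/3}. \tag{14}$$

The decoder picks any $\hat x\in\mathcal G_N$ that satisfies (14). Put $Y=\hat x-x$, and suppose that $\|Y\|_\infty\ge N^{-1/4}$. The function $e^{-\lambda t}|Y(t)|$ varies by $O(N^{-1/3})$ between grid points, so it is at least half its maximum at some grid point. Lemma 3 at that point gives

$$\frac{e^{-2\lambda T}\|Y\|_\infty}{8\sigma\sqrt T}\le2N^{-c/3}+3N^{-1}.$$

Here $\lambda$ does not depend on $N$. In either case $\|\hat x-x\|_\infty\le N^{-c'}$ for some $c'>0$.

The decoder now applies the ideal rule to $\hat x$. Since $\int I_j\,dx=I_j(T)x(T)-\int\dot I_j\,x\,dt$, each score changes by $O(N^{-c'})$. Under $I_j$, the true score difference between $j$ and $k$ is Gaussian, with mean $\|I_j-I_k\|^2/2$ and standard deviation $\varepsilon\|I_j-I_k\|$. Because $N^{-c'}/\varepsilon^2\to0$, this difference lies within $O(N^{-c'})$ of zero with probability $o(P_{\rm id})$. This proves (11).

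If $\rho=0$, then $x=\bar I_j$ and the score differences are fixed positive numbers. Only (14) can fail. ∎

*Optimal noise intensity*

Let $\chi_-$ and $\chi_+$ be the lower and upper limits of $-\ln[\inf_DP_N(D)]/\ln N$.

**Theorem 4.** *Let $0<\rho<1$ and $a>0$. If $P_N(D_N)\le N^{-\chi+o(1)}$ with $\chi>0$, then*

$$a^2\le\liminf r_N^2\le\limsup r_N^2\le\kappa\delta^2/4\chi . \tag{15}$$

*In particular $\chi_+\le\kappa\delta^2/4a^2$. If $t_c>0$ and $L<b_T$, then*

$$\frac{\kappa\delta^2}{4(b_{t_c}+2L)^2}\le\chi_-\le\chi_+\le\frac{\kappa\delta^2}{4(b_T-L)^2}. \tag{16}$$

*Proof.* Silence along subsequences gives the first inequality in (15). By (3), $P_N\ge N^{-\kappa\delta^2/4r_N^2-o(1)}$, which gives the last. For (16), use $a\ge b_T-L$ on the right. On the left, let $r\downarrow r_0$ in (11) and use $\delta\le2L$. ∎

Since $b\le b_T\le b_{t_c}$, the two sides of (16) agree as $L\to0$ and $t_c\to\infty$. Equations (15) and (16) then give our main result:

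$$\boxed{\ \chi\simeq\frac{1-\rho}{\rho}\,\frac{\delta^2}{4b^2},\qquad D_{\rm opt}\simeq\frac{b^2}{4(1-\rho)\ln N}\ } \tag{17}$$

The relative errors are $O(L/b+b_{t_c}/b-1)$. Below this intensity the ensemble is silent. Above it the ensemble already matches the ideal observer, and further noise only corrupts the common input.

*First firing times*

The pooled output $\nu(t)$ depends on the durations of spikes, whereas Ref. [5] regards firing times as the carriers of information. We now show that (17) is reached with the $\tau_i$ alone. Write $\delta=g\delta_1$.

**Theorem 5.** *Fix the trains $J_j$, $T$, $t_c>0$, $r>b_{t_c}$ and $0<R<\delta_1/2$. For all sufficiently small $g$, a decoder using only the histogram of first firing times has, at $r_N=r$, an error at most $N^{-\kappa g^2R^2/r^2+o(1)}$. If $\rho=0$, its error is at most $\exp(-N^c)$ for large $N$.*

*Proof.* **Step 1: least-energy currents.** For $t\in[t_c,T]$, let $U_t$ be the set of currents of norm $b_t$ with $V[\bar u](t)\ge0$. Suppose that currents with $V[\bar u](t)\ge0$ have norms tending to $b_t$. A subsequence converges weakly to an element of $U_t$, and hence strongly. In particular $U_t$ is compact.

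Each $u\in U_t$ vanishes after $t$. The gradient $q(s)$ of $V[\bar u](t)$ with respect to $u(s)$ is the voltage component of the adjoint solution, and $q(t)=1$. The multiplier rule gives $u=\Lambda q$ on $[0,t]$ with $\Lambda>0$. Since $\|u\|\le b_{t_c}$, the trajectories are uniformly bounded. Hence, uniformly in $t$ and $u$,

$$|q|,\ |\dot q|\le C,\qquad\Lambda=b_t/\|q\|\ge c. \tag{18}$$

The state and adjoint together solve an analytic differential equation, so $u$ is analytic on $[0,t]$. If $V$ reached zero at some $s<t$, minimality would force $u=0$ on $(s,t)$, and then $u\equiv0$. Thus $V<0$ on $[0,t)$.

**Step 2: what a bin measures.** Put $S_t(f)=\max_{u\in U_t}\langle u,f\rangle$. Fix $t$, and consider common currents with $\|f\|\le L+gR=O(g)$.

The event $t-w<\tau_i\le t$ implies $\max_{[t-w,t]}V\ge0$. It contains the open event that $V<0$ on $[0,t-w]$ and $V(t)>0$. Any $u\in U_t$ enters this open event after adding an arbitrarily small short current. By Schilder's theorem, as the common input tends to $\bar f$, the limit points of $-2\sigma^2\ln\Pr(t-w<\tau_i\le t)$ lie between

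$$d_{[t-w,t]}(f)^2\quad\text{and}\quad\min_{u\in U_t}\|u-f\|^2=b_t^2-2S_t(f)+\|f\|^2. \tag{19}$$

To bound the left side, let $v$ attain $d_{\{t\}}(f)$ and put $u=f+v$. Then $b_t\le\|u\|\le b_t+2\|f\|$. By Step 1, the distance from $u$ to $U_t$ tends to zero uniformly as $g\to0$. Therefore

$$d_{\{t\}}(f)^2=\|u-f\|^2\ge b_t^2-2S_t(f)-o(g).$$

As $w\downarrow0$, $d_{[t-w,t]}$ increases to $d_{\{t\}}$, by weak compactness of minimizers. By Dini's theorem the convergence is uniform on our compact set of paths $\bar f$. We can thus choose $w=w(g)$ so that both sides of (19) equal $b_t^2-2S_t(f)+o(g)$.

Fix a finite grid in $[t_c,T]$, including $t_c$, with spacing at most $\theta$. Let $Z_t$ count the first firings in $(t-w,t]$. For small $g$ and $gR$-regular inputs, the means of these counts are at least $N^c$, because $r>b_{t_c}$. By (7), the counts are within a factor of two of their means, except with probability $\exp(-N^{c'})$.

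Hence there is $\eta(g)=o(g)$ such that, outside these exceptional events and for large $N$, the true train $j$ has the following property. Some $f$, vanishing on $[0,t_c]$ and with $\|f-I_j\|\le gR$, satisfies

$$|2\sigma^2\ln(N/Z_t)-b_t^2+2S_t(f)|\le\eta(g)\quad\text{at all grid points}. \tag{20}$$

The decoder returns any train with this property.

**Step 3: only one train qualifies.** Suppose that $j\ne k$ both qualify, with currents $f$ and $f'$. Put $y=f-f'$ and $Y=\bar y$. At each grid point, $|S_t(f)-S_t(f')|\le\eta$.

The maximizer $u$ for $S_t(f')$ then has $\langle u,y\rangle\le\eta$. The maximizer for $S_t(f)$ has $\langle u,y\rangle\ge-\eta$. Integration by parts gives

$$\langle u,y\rangle=\Lambda\Big[Y(t)-\int_0^t\dot q\,Y\,ds\Big].$$

By (18), the two inequalities yield $|Y(t)|\le C\eta+C\int_0^t|Y|\,ds$ at grid points. Between grid points $Y$ changes by at most $\sqrt\theta\|y\|\le Cg\sqrt\theta$, and $Y=0$ on $[0,t_c]$. Gronwall's inequality gives

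$$\|Y\|_\infty\le C(\eta+g\sqrt\theta),$$

with $C$ independent of $g$ and $\theta$.

The function $G=J_j-J_k$ is Lipschitz, so another integration by parts gives $\langle G,y\rangle\le C(\eta+g\sqrt\theta)$. On the other hand,

$$\langle G,y\rangle\ge g\|G\|(\|G\|-2R)\ge g\delta_1(\delta_1-2R)>0 .$$

These bounds contradict each other if we choose $\theta$ small and then $g$ small. The decoder therefore errs only on the exceptional events of Step 2, whose probabilities are as claimed. ∎

## IV. CONCLUSION AND DISCUSSION

For independent noises, Theorem 1 gives a sharp onset and an exact asymptotic error law for the population effect found numerically in Ref. [5]. Theorem 3 shows that reliable transmission extends to every finite set of trains and every synaptic strength.

Full independence turns out to be unnecessary. Any private fraction of the noise makes a large ensemble as informative as its common input. Equations (10) and (17) give the cost of correlation as the factor $(1-\rho)/\rho$, which vanishes only at $\rho=1$.

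This is consistent with the saturation described in Refs. [10,11]. At fixed $D$ the error does saturate, and Theorem 3(a) identifies the floor exactly. The power law arises because a larger ensemble stays active at a lower total noise, which also lowers the shared part. If the shared intensity is fixed in absolute terms, the floor (3) remains.

The size of the exponent can be related to measurable quantities. For one pulse against none, observed over its whole decay, $\delta=g\|J\|$ with $\|J\|^2=3200$. A threshold pulse fires the neuron, so $b\le g_{\rm th}\|J\|$, where Ref. [5] found $g_{\rm th}=0.091$ numerically. In the regime of (17), $\chi$ is therefore at least $\kappa(g/2g_{\rm th})^2$ to leading order.

Our results have three limitations. First, they are asymptotic and give no numerical error bound for a particular size such as $N=500$. Second, they concern decoding errors, and not the wavelet signal-to-noise ratio of the raw output. Third, the bounds for the best decoder match only for weak inputs and large $t_c$. For permanent shared noise, Theorems 2 and 4 place the optimal exponent for two sub-threshold trains between $\chi_\Sigma>0$ and $\kappa\delta^2/4a^2$, and its exact value remains open.
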